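\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
\Large Exact Self-Starting Categorization for Nonparametric CUSUM Charts without Randomization
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A self-starting nonparametric chart can be built by assigning each observation to one of $D$ categories bounded by sequential quantile estimates. Li (2017) states that, in control, the resulting categories are independent and uniformly distributed. We show that this holds only approximately: with $m$ reference observations, the worst-case total variation error has exact order $\min(1,D/\sqrt m)$. We then propose quantile estimates for which the statement holds exactly, over the infinite horizon, for every continuous distribution and every $m\ge0$, with no auxiliary random numbers. The only concession is that the data may prolong the warm-up period. For $m\ge4D$, this happens only while all the observations so far are in increasing order. We prove that some such concession is necessary, and we find the stochastically shortest possible warm-up for every $m$ and $D$. For a warm-up of fixed length, we give a scheme that is exactly minimax in every $f$-divergence and whose error is small as soon as $m$ exceeds $D/\log D$.
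\end{abstract}

\section{Introduction}

In statistical process control, the limit of a control chart is chosen to give a prescribed in-control average run length, $ARL_0$. This requires the in-control law of the charting statistic, which is hard to obtain when the process distribution is unknown and reference data are scarce. Self-starting charts (Hawkins (1987)) address the shortage by adding each new observation to the reference sample. Nonparametric charts address the unknown distribution; see Qiu (2014) for an overview.

Qiu and Li (2011) obtained nonparametric CUSUM charts by categorizing the data at the in-control quantiles. Li (2017) developed an adaptive CUSUM chart from two such categorizations, each with $d$ categories, and made it self-starting by interpolating sequential order statistics. Theorem 1 of that paper states that, given at least $2d-1$ reference observations, each of the two categorized sequences is independent and identically distributed (i.i.d.) and uniform over its categories. Such a result is valuable because one table of control limits then serves all distributions and all reference sample sizes. However, as we show in Section 2.1, both the uniformity and the independence can fail.

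Two exact alternatives are known. The first uses the sequential ranks, which are independent (Barndorff-Nielsen (1963)) and underlie charts such as that of McDonald (1990). Their distribution changes with time, so they do not give identically distributed categories. The second adds a fresh uniform random number to each sequential rank. This gives the smoothed conformal $p$-values of Vovk (2002), which are exactly i.i.d.\ uniform; see Bhattacharyya and Ramdas (2026) for recent change detectors built on them. Two analysts with the same data can then obtain different alarms. Randomization is generally regarded as the price of exactness. Indeed, Vovk, Gammerman and Shafer (2005, Chapter 2) show that non-randomized confidence predictors cannot be exactly valid under all exchangeable laws.

In this paper we show that, for continuous data, randomization can be dispensed with altogether. Our main result, Theorem 3, gives non-randomized quantile estimates whose categories are exactly i.i.d.\ uniform. It covers Li's two categorizations jointly and needs no lower bound on the reference sample size. Each estimate is an order statistic less than two ranks from the nominal position, and the warm-up ends at a stopping time. Theorem 4 determines the optimal distribution of that stopping time among all non-randomized schemes. Theorem 2 solves the corresponding problem for a warm-up of fixed length, where exactness is impossible. Theorem 1 gives the order of the error of Li's own estimates.

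Several of our tools come from other fields. Extracting exact randomness from the order of the data goes back to von Neumann (1951) and Elias (1972). Carrying a uniform integer from one step to the next is known as randomness recycling (Draper and Saad (2026)). Building an exact law from increasing integer approximations is familiar from Knuth and Yao (1976) and from Bernoulli factories (Keane and O'Brien (1994), Nacu and Peres (2005)). Reducing arbitrary rules to order-based ones by Ramsey's theorem follows Moran, Snir and Manber (1985). The additional difficulty here is that, once monitoring starts, every observation must receive its category immediately and that category must reflect its size.

Section 2 presents the proposed schemes and their properties. Section 3 evaluates the bounds in the settings studied by Li (2017), and Section 4 concludes. The proofs are collected in the Appendix.

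\section{Methodology}

\subsection{Categorization by sequential quantile estimates}

Let $X_1,X_2,\dots$ denote the reference observations followed by the monitored ones. In control, they are i.i.d.\ with an unknown continuous distribution $F$. Let $X_{n,(1)}\le\dots\le X_{n,(n-1)}$ be the order statistics of $X_1,\dots,X_{n-1}$, and put $X_{n,(0)}=-\infty$ and $X_{n,(n)}=\infty$. The sequential rank of $X_n$ is $R_n=\#\{i<n:X_i<X_n\}$. The vector $(R_1,\dots,R_n)$ encodes the ordering of the first $n$ observations, and in control its $n!$ values are equally likely.

Fix $D\ge2$. A \emph{scheme with reference size $m$} is any sequence of Borel maps producing labels
\[
W_t=g_t(X_1,\dots,X_{m+t})\in\{1,\dots,D\},\qquad t\ge1 .
\]
No auxiliary randomness is allowed. The scheme is \emph{symmetric} if each $g_t$ is symmetric in its first $m+t-1$ arguments. Let $P_F$ be the law of the whole sequence $(W_t)_{t\ge1}$, and let $Q$ be the law of an i.i.d.\ uniform sequence. The \emph{error} of the scheme is
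\[
\Delta=\sup_F\|P_F-Q\|,\qquad\text{where }\|P-Q\|=\sup_A|P(A)-Q(A)|.
\]

The schemes of practical interest use estimates $q_{t,1}\le\dots\le q_{t,D-1}$ of the $(j/D)$-th quantiles, computed from the past. With $n=m+t$, $q_{t,0}=-\infty$ and $q_{t,D}=\infty$, they set $W_t=j$ when $q_{t,j-1}<X_n\le q_{t,j}$. Li (2017) takes $D=2d$ and uses linear interpolation, so that
\begin{equation}\label{sandwich}
X_{n,(\lfloor jn/D\rfloor)}\le q_{t,j}\le X_{n,(\lceil jn/D\rceil)} .
\end{equation}
The left-to-right and center-outward vectors $\hat Y^{(1)}_t$ and $\hat Y^{(2)}_t$ of that paper are the indicator vectors of $\lceil W_t/2\rceil$ and $\lceil|W_t-d-\frac12|\rceil$. If the $W_t$ are i.i.d.\ uniform, the pairs $(\hat Y^{(1)}_t,\hat Y^{(2)}_t)$ therefore have the same joint law as when the quantiles are known.

Interpolation does not achieve this. Take $d=2$ and $m=4$, and let $V_1<\dots<V_5$ be the first five observations, sorted. Li's first two median estimates are $(X_{5,(2)}+X_{5,(3)})/2$ and $V_3$. Given $V_1,\dots,V_5$, the observation $X_5$ falls below the first estimate with probability $(2+1_A)/5$, where $A=\{V_3-V_2\le V_4-V_3\}$.

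For standard exponential data, the two spacings in $A$ are independent exponentials with rates 3 and 2. Hence $P(A)=3/5$, and the lower category has probability $13/25$ instead of $1/2$. For uniform data, $(V_3-V_2)/(V_4-V_2)$ is uniform and independent of $(V_2,V_4)$, so $\E[1_AV_3]=\frac12\cdot\frac13+\frac18\cdot\frac13=\frac5{24}$. Each of $X_5$ and $X_6$ is in the lower category with probability $1/2$, but both are with probability
\[
\E[(2+1_A)V_3]/5=29/120\ne1/4 .
\]
The argument in Li (2017) overlooks that interpolation does not commute with the probability integral transformation and is not a function of the ranks. The following result shows what remains true.

\begin{theorem}
Let $m\ge1$ and $\rho=D/\sqrt{32(m+D)}$.
\begin{itemize}
\item[(a)] Every symmetric scheme satisfying \eqref{sandwich} has $\Delta\le D\sqrt{2/m}$.
\item[(b)] Every symmetric scheme has $\Delta\ge\max\{\min(\rho,2)/5,\ 1-2/\rho^2\}$.
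\end{itemize}
\end{theorem}

Part (b) also applies, with $D=d$, to each of Li's two sequences separately. Each of them therefore has error of exact order $\min(1,d/\sqrt m)$. No other estimator based only on the sorted past can improve this order. To do better, we must use the order in which the past observations arrived.

\subsection{The proposed quantile estimates}

Let $w$ denote a finite word over $\{1,\dots,D\}$, with length $|w|$, and let $\emptyset$ be the empty word. A \emph{$k$-tree} is a function $K$ from words to nonnegative integers such that
\[
\sum_{j=1}^DK(wj)=(k+|w|+1)K(w)\quad\text{for every }w .
\]
We call $K(\emptyset)$ its root and the $K(wj)$ the children of $K(w)$. The number $K(w)$ will count the orderings of $k+|w|$ observations that produce the labels $w$. A $k$-tree is \emph{balanced} if
\begin{equation}\label{balanced}
K(w1)+\dots+K(wj)=\lceil jnK(w)/D\rceil,\qquad n=k+|w|+1,
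\end{equation}
for all $w$ and $j$. Each child then equals $\lfloor nK(w)/D\rfloor$ or $\lceil nK(w)/D\rceil$, and the root determines the tree.

Suppose that monitoring starts after $k$ observations, with a $k$-tree $K$ and an integer $J_0\in\{0,\dots,K(\emptyset)-1\}$. At time $t$, put $n=k+t$, $w=W_1\cdots W_{t-1}$ and $b_j=\sum_{i\le j}K(wi)$, with $b_0=0$. The proposed estimates are
\begin{equation}\label{estimate}
q_{t,j}=X_{n,(l_{t,j})},\qquad l_{t,j}=\left\lceil\frac{b_j-J_{t-1}}{K(w)}\right\rceil .
\end{equation}
After $X_n$ has received its label, we update
\begin{equation}\label{update}
J_t=R_nK(w)+J_{t-1}-b_{W_t-1}.
\end{equation}
Since $X_n\le X_{n,(l)}$ exactly when $R_n<l$, we have $W_t=j$ exactly when $b_{j-1}\le R_nK(w)+J_{t-1}<b_j$. Thus, given $w$, the map $(R_n,J_{t-1})\mapsto(W_t,J_t)$ is a bijection onto $\{(j,s):0\le s<K(wj)\}$.

Suppose that each value of $J_0$ arises from exactly one ordering of $X_1,\dots,X_k$, and that no other ordering starts the monitoring at $k$. Induction on $t$ then gives, for every continuous $F$,
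\begin{equation}\label{law}
P(\text{monitoring starts after $k$ observations and }W_1\cdots W_t=w)=\frac{K(w)}{(k+t)!}.
\end{equation}
We also use the notation
\[
\kappa_{k,t}=\frac{(k+t)!}{D^t},\qquad \lambda_k=\min_{t\ge0}\kappa_{k,t},\qquad \eta_k=\sum_{t\ge1}\frac1{\kappa_{k,t}}\le e^DD^{-k}.
\]
Here $\kappa_{k,t}$ is the count that an exactly uniform word would need. We have $\lambda_k=D!\,D^{k-D}$ for $k\le D$, and $\lambda_k=k!$ for $k\ge D$.

\subsection{A warm-up of fixed length}

The integer
\[
I_m=\sum_{i=1}^m(i-1)!\,R_i
\]
numbers the orderings of the reference sample from $0$ to $m!-1$. The \emph{balanced scheme} uses the balanced $m$-tree with root $m!$ and takes $J_0=I_m$. Its estimates satisfy \eqref{sandwich}, so it simply selects one of the two order statistics that Li interpolates. By \eqref{law}, its law $B$ does not depend on $F$. Let $\Delta^*=\|B-Q\|$.

For a continuous convex function $\phi$ on $[0,\infty)$ and a horizon $T$, define the divergence
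\[
I_{\phi,T}(P)=D^{-T}\sum_{|w|=T}\phi\big(D^TP(w)\big).
\]
Total variation, Kullback--Leibler and chi-square divergences are special cases. Let $\chi^2$ be the supremum over $T$ of $I_{\phi,T}(B)$ for $\phi(x)=(x-1)^2$. Put $\psi(x)=(x-\lfloor x\rfloor)(1-x+\lfloor x\rfloor)$, and let $t^*$ be the first $t\ge1$ for which $D^t$ does not divide $(m+t)!$.

\begin{theorem}
Let $m\ge0$ and $D\ge2$.
\begin{itemize}
\item[(a)] Every scheme with reference size $m$ satisfies $\sup_FI_{\phi,T}(P_F)\ge I_{\phi,T}(B)$ for all $\phi$ and $T$. In particular, $\Delta^*$ is the smallest possible error.
\item[(b)] The time $t^*$ is finite. The first $t^*-1$ labels of the balanced scheme are exactly i.i.d.\ uniform. No scheme achieves this for the first $t^*$ labels under every continuous $F$.
\item[(c)] We have
\[
\sup_{t\ge0}\frac{\psi(\kappa_{m,t})}{\kappa_{m,t}}\le\Delta^*\le\frac12\sqrt{\chi^2},\qquad
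\chi^2\le\min\left\{\frac2{\lambda_m},\frac{\eta_m^2}4\right\}.
\]
Consequently, $\Delta^*\le\frac12D^{-1/4}$ if $m\ge D/\log D$, and $\Delta^*\ge1-eD^{-1/2}$ if $m\le D/\log D-1$.
\item[(d)] If $m+t^*\ge D^2-1$, then $\Delta^*=\psi(\kappa_{m,t^*})/\kappa_{m,t^*}$.
\end{itemize}
\end{theorem}

By part (b), no choice of non-randomized estimates makes Li's statement true with a fixed $m$. By part (c), for large $D$ the optimal error falls from nearly 1 to nearly 0 within a window of one observation at $m=D/\log D$. Symmetric schemes need $m$ of order $D^2$.

\subsection{The exact self-starting monitoring scheme}

We now let the warm-up end at a stopping time $M$ that is almost surely finite. The labels are $W_t=g^{(M)}_t(X_1,\dots,X_{M+t})$, where each $g^{(k)}$ is a scheme with reference size $k$. We call the scheme \emph{exact} if $W_1,W_2,\dots$ are i.i.d.\ uniform under every continuous $F$. The idea is to let the rare runs with a longer warm-up cancel the rounding errors of the runs with a shorter one.

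For $k\ge m$, put
\begin{equation}\label{Nk}
N_k=\min\{k!,\ \lceil3\,k!\,\eta_k\rceil\},
\end{equation}
and let $C_k$ be the balanced $k$-tree with root $k!-N_k$. With $C_{m-1}=0$, define
\begin{equation}\label{diff}
K_k(w)=C_k(w)-(k+|w|)\,C_{k-1}(w).
\end{equation}
We show in the Appendix that $K_k$ is a $k$-tree. Starting from $k=m$ and the index $I_m$, the scheme proceeds as follows.
\begin{enumerate}
\item If $I_k<K_k(\emptyset)$, set $M=k$ and $J_0=I_k$. Monitor all later observations by \eqref{estimate} and \eqref{update}, using the tree $K_k$.
\item Otherwise, add $X_{k+1}$ to the warm-up, set $I_{k+1}=R_{k+1}N_k+I_k-K_k(\emptyset)$, and return to step 1 with $k+1$ in place of $k$.
\end{enumerate}
The trees need not be stored. Besides the sorted data, monitoring requires only $J_t$ and the values of $C_M$ and $C_{M-1}$ at the current word, which are updated by \eqref{balanced}.

\begin{theorem}
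For every $D\ge2$, $m\ge0$ and continuous $F$, the above scheme has the following properties.
\begin{itemize}
\item[(a)] The labels $W_1,W_2,\dots$ are exactly i.i.d.\ uniform on $\{1,\dots,D\}$.
\item[(b)] On every data sequence, $|l_{t,j}-j(M+t)/D|<2$ for all $t$ and $j$. When $M=m$, the estimates satisfy \eqref{sandwich}.
\item[(c)] For $k\ge m$, $P(M>k)=N_k/k!\le3e^DD^{-k}$. Moreover, $\E M\le\max(m,D/\log D)+5$.
\item[(d)] If $m\ge4D$, then $M$ is the first $k\ge m$ for which $X_1,\dots,X_k$ is not strictly increasing, and $P(M>k)=1/k!$ for $k\ge m$.
\end{itemize}
\end{theorem}

It remains to ask how short the warm-up of an exact scheme can be. Let $u_k$ be the largest integer $x_0\ge0$ for which the sequence
\begin{equation}\label{ceil}
x_t=\lceil(k+t)x_{t-1}/D\rceil
\end{equation}
satisfies $x_t\le\kappa_{k,t}$ for all $t\ge0$. Put $p_k^*=1-u_k/k!$.

\begin{theorem}
Let $D\ge2$.
\begin{itemize}
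\item[(a)] Every exact scheme satisfies $\sup_FP(M>k)\ge p_k^*$ for every $k\ge0$.
\item[(b)] For every $m\ge0$, there is an exact scheme with $M\ge m$ and estimates of the form \eqref{estimate} such that $P(M>k)=p_k^*$ for all $k\ge m$ and all continuous $F$.
\item[(c)] Always $p^*_k\ge1/k!$, with equality for $k\ge4D$. Also $p^*_k=1$ if $\lambda_k<1$, which holds when $D\ge8$ and $k\le D/\log D-1$.
\end{itemize}
\end{theorem}

Thus, for $m\ge4D$, the simple rule in Theorem 3(d) is optimal at all $k$ simultaneously. For any $m$ and $D\ge8$, the mean warm-up of Theorem 3 is within six observations of the best worst-case mean.

\subsection{Determining the control limit}

Consider any chart computed from the labels, such as Li's adaptive CUSUM chart, and count its run length $RL$ from the end of the warm-up. Under the scheme of Theorem 3, $RL$ has exactly the same in-control distribution as when the quantiles are known. The control limits tabulated in Li (2017) for known quantiles therefore apply unchanged.

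If the warm-up must have fixed length, the balanced scheme can be used instead. Theorem 2(c) and the Cauchy--Schwarz inequality give
\[
|\E_B(RL)-\E_Q(RL)|\le\tfrac12e^DD^{-m}\sqrt{\mathrm{Var}_Q(RL)}.
\]

\section{Numerical Studies}

Table 1 evaluates our bounds for the joint categorization, $D=2d$, in settings considered by Li (2017). No simulation is involved. The column for symmetric schemes comes from \eqref{extra} in the Appendix, and the last two columns come from Theorems 2(c), 3(c) and 4(c).

\begin{table}[ht]
\centering
\caption{Bounds on the worst-case error, and the probability that the exact scheme prolongs the warm-up.}
\begin{tabular}{rrr|c|cc}
\hline
$m$&$d$&$t^*$&$\Delta$, symmetric schemes&$\Delta^*$&$P(M>m)$\\
\hline
10&10&3&$\ge0.93$&$\le1.2\times10^{-5}$&$\le1.5\times10^{-4}$\\
10&20&3&$\ge0.99$&$\ge0.29$&$1$\\
20&10&7&$\ge0.17$&$\le1.2\times10^{-18}$&$\le1.4\times10^{-17}$\\
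20&20&7&$\ge0.99$&$\le5.4\times10^{-16}$&$\le6.5\times10^{-15}$\\
20&30&7&$\ge0.99$&$\le7.9\times10^{-11}$&$\le9.4\times10^{-10}$\\
20&40&6&$\ge0.99$&$\le1.3\times10^{-4}$&$\le1.5\times10^{-3}$\\
\hline
\end{tabular}
\end{table}

At Li's recommended setting, $m=d=20$, exactness costs an extension of the warm-up with probability below $10^{-14}$. The large errors of symmetric schemes concern the law of the whole sequence under a least favorable $F$. They do not contradict the accurate $ARL_0$ that Li observed for one chart and three distributions.

For categorization at the median with $m=4$, as in Section 2.1, Legendre's formula gives $t^*=27$. Theorem 2(d) then gives $\Delta^*=2^{25}/31!\approx4.1\times10^{-27}$. Interpolation has error at least $0.02$ in the same setting.

\section{Concluding remarks}

Sequential quantile estimates can produce exactly i.i.d.\ uniform categories without randomization, provided that the data may prolong the warm-up. We have found the shortest warm-up that permits this, and the smallest error attainable when no extension is allowed.

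The results have some limits. Exactness holds after averaging over $M$, and not conditionally on it. The assumption of continuity cannot simply be dropped, since a point mass makes all labels constant. For $m<4D$, we have not shown that the optimal scheme of Theorem 4(b) has the two-rank accuracy of Theorem 3(b), so we recommend the scheme of Theorem 3. Finally, our theorems concern in-control behavior. Out of control, Theorem 3(b) keeps the estimates close in rank to the usual sample quantiles, but we have not analyzed detection delays.

\section*{Appendix: Proofs}

We use repeatedly that an integer-valued random variable $Z$ with mean $x$ satisfies
\begin{equation}\tag{A.1}\label{int}
\E|Z-x|\ge2\psi(x),\qquad\mathrm{Var}(Z)\ge\psi(x),
\end{equation}
with equalities if $Z\in\{\lfloor x\rfloor,\lceil x\rceil\}$. Both follow from Jensen's inequality, applied to the linear interpolants of $|z-x|$ and $(z-x)^2$ between integers $z$. The lower bounds rest on the following lemma.

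\begin{lemma}
Let $g_1,\dots,g_r$ be Borel maps with finite ranges, where $g_i$ has $n_i\le n$ real arguments. There is an infinite set $S\subset\mathbb R$ such that, on tuples of distinct points of $S$, each $g_i$ equals a function $h_i$ of the ordering alone. Moreover, along some sequence of distributions $F$ with densities, the joint law of the $g_i(X_1,\dots,X_{n_i})$ converges to that of the $h_i$ under a uniformly random ordering of $n$ items.
\end{lemma}

\begin{proof}
Call $x\in\mathbb R^{n_i}$ good for $g_i$ if the fraction of the cube $x+[-\delta,\delta]^{n_i}$ on which $g_i=g_i(x)$ tends to 1 as $\delta\to0$. By Lebesgue's density theorem, almost every $x$ is good. An infinite i.i.d.\ uniform sample therefore gives, almost surely, an infinite set in which every $n_i$-tuple of distinct points is good for $g_i$, for each $i$.

Color each $n_i$-subset $\{x_1<\dots<x_{n_i}\}$ of this set by the table $\pi\mapsto g_i(x_{\pi(1)},\dots,x_{\pi(n_i)})$, where $\pi$ ranges over permutations. There are finitely many colors. Applying the infinite Ramsey theorem for $i=1,\dots,r$ in turn gives $S$ and the $h_i$.

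Choose $\nu$ points of $S$, and let $F$ be the equal mixture of the uniform laws on the intervals of radius $\delta$ around them. With probability at least $1-n^2/(2\nu)$, the first $n$ observations come from distinct components. Given this event, the ordering of their centers is uniform. By goodness, every $g_i$ equals $h_i$ of that ordering with conditional probability tending to 1 as $\delta\to0$. Let $\delta\to0$ and then $\nu\to\infty$.
\end{proof}

Every ordering is realized in $S$. Hence symmetries of the $g_i$, and identities among them, pass to the $h_i$.

\begin{proof}[\textbf{Proof of Theorem 1}]
(a) We condition backward in time, as in Vovk (2002). For $n=m+t$, let $\mathcal G_n$ be generated by the order statistics of $X_1,\dots,X_n$ and by $X_{n+1},X_{n+2},\dots$. Given $\mathcal G_n$, the rank $R_n$ is uniform on $\{0,\dots,n-1\}$. By \eqref{sandwich},
\[
\{R_n<\lfloor jn/D\rfloor\}\subset\{W_t\le j\}\subset\{R_n<\lceil jn/D\rceil\},
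\]
so $|P(W_t=j\mid\mathcal G_n)-1/D|\le2/n$. By symmetry, all later labels are $\mathcal G_n$-measurable. The probabilities $\pi_j=P(W_t=j\mid W_{t+1},\dots,W_T)$ thus obey the same bound, and $D\sum_j\pi_j^2\le1+4D^2/n^2$. Factor $P_F(w)$ backward and sum successively over the first, second, \dots, last letter of $w$. This gives
\[
D^T\sum_{|w|=T}P_F(w)^2\le\prod_{n>m}(1+4D^2/n^2)\le e^{4D^2/m}.
\]
By Jensen's inequality, the Kullback--Leibler divergence from $Q$ is at most $4D^2/m$ at every horizon. Pinsker's inequality gives (a).

(b) Fix $T$ and apply Lemma 1 to $g_1,\dots,g_T$. By symmetry, $h_t$ is a function of $R_{m+t}$ alone. The limiting law $P$ therefore has independent coordinates, and $\Delta\ge\|P-Q\|$ at horizon $T$. The probabilities of coordinate $t$ are multiples of $1/n$, where $n=m+t$. By \eqref{int}, its distance $\delta_t$ from the uniform law is at least $D\psi(n/D)/n$. Also, for $m<D$ and $T=D-m$, the law $P$ is supported on at most $D!/m!$ words. These two observations give
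\begin{equation}\tag{A.2}\label{extra}
\Delta\ge\max\Big\{\max_{n>m}\frac{D\psi(n/D)}n,\ 1-\frac{\lambda_m}{m!}\Big\}.
\end{equation}

Put $\sigma^2=\sum_{t\le T}\delta_t^2$. Over any $D$ consecutive integers $n$, the sum of $\psi(n/D)^2$ is $(D^5-D)/(30D^4)\ge D/32$. Hence
\[
\liminf_{T\to\infty}\sigma^2\ge\frac D{32}\sum_{i\ge1}\frac{D^2}{(m+iD)^2}\ge\rho^2 .
\]
It suffices to prove (b) with $\sigma>0$ in place of $\rho$. A bound of this kind for product measures is due to Kontorovich (2025); we give a direct argument.

Choose sets $A_t$ with $P(W_t\in A_t)-Q(W_t\in A_t)=\delta_t$. Put $a_t=\delta_t/\sigma$ and $U=\sum_ta_t1\{W_t\in A_t\}$. The means of $U$ under $P$ and $Q$ differ by $\sigma$, and both variances are at most $1/4$. Chebyshev's inequality gives $\|P-Q\|\ge1-2/\sigma^2$, which settles the case $\sigma>2$.

Let $\sigma\le2$. For $a,p\in[0,1]$, the number $z=1-p+pe^{ia}$ satisfies $|z|^2\ge1-a^2/4$, and
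\[
\frac{\partial\arg z}{\partial p}=\frac{\sin a}{|z|^2}\in\Big[\frac{4a}5,\frac{4a}3\Big].
\]
So $\E_Pe^{iU}$ and $\E_Qe^{iU}$ have moduli at least $\sqrt3/2$, and their arguments differ by an angle $\theta\in[4\sigma/5,4\sigma/3]\subset[0,\pi]$. Therefore
\[
2\|P-Q\|\ge|\E_Pe^{iU}-\E_Qe^{iU}|\ge\sqrt3\sin(\theta/2)\ge\sqrt3\,\theta/\pi\ge2\sigma/5 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem 2}]
Write $\kappa_t=\kappa_{m,t}$, and let $K$ be the balanced $m$-tree with root $m!$.

(a) Apply Lemma 1 to $g_1,\dots,g_T$. Let $H(w)$ count the orderings of $m+|w|$ items on which the $h_t$ produce $w$. Up to depth $T$, $H$ is an $m$-tree with root $m!$, and
\[
\sup_FI_{\phi,T}(P_F)\ge D^{-T}\sum_{|w|=T}\phi(H(w)/\kappa_T).
\]
On the nonnegative integers, define $v_T(x)=\phi(x/\kappa_T)$ and $v_{t-1}(x)=\bar v_t((m+t)x/D)$, where $\bar v_t$ is the linear interpolant of $v_t$. By backward induction, every $\bar v_t$ is convex. For $|w|=t-1$, Jensen's inequality gives
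\[
\frac1D\sum_{j=1}^Dv_t(H(wj))\ge v_{t-1}(H(w)).
\]
Equality holds for $K$, because the children of $K(w)$ lie in an interval on which $\bar v_t$ is affine. Iterating, we obtain $\sup_FI_{\phi,T}(P_F)\ge v_0(m!)=I_{\phi,T}(B)$. The claim about $\Delta^*$ follows by taking $\phi(x)=|x-1|/2$ and the supremum over $T$.

(b) Let $p$ be a prime dividing $D$, and put $n=p^{m+1}-1>m$. The base-$p$ digit sum $s$ of $n$ exceeds $m$. By Legendre's formula, the exponent of $p$ in $n!$ is $(n-s)/(p-1)<n-m$. Hence $t^*\le n-m$. By induction, $K(w)=\kappa_t$ whenever $|w|=t<t^*$, so $B$ is uniform up to time $t^*-1$. It is not uniform at time $t^*$, because $\kappa_{t^*}$ is not an integer. Part (a) gives the last claim.

(c) Work under $Q$, and put $Z_t=K(W_1\cdots W_t)$. The likelihood ratio of $B$ to $Q$ at time $t$ is the martingale $L_t=Z_t/\kappa_t$. Since $\E Z_t=\kappa_t$, \eqref{int} gives $\Delta^*\ge\frac12\E|L_t-1|\ge\psi(\kappa_t)/\kappa_t$. The Cauchy--Schwarz inequality gives $\Delta^*\le\frac12\sqrt{\chi^2}$.

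Put $r_t=(m+t)/D=\kappa_t/\kappa_{t-1}$. Given the past, $Z_t$ has mean $r_tZ_{t-1}$ and equals its floor or ceiling. By \eqref{int} and the orthogonality of martingale increments,
\[
\chi^2=\sum_{t\ge1}\frac{\E\,\psi(r_tZ_{t-1})}{\kappa_t^2}\le\frac14\sum_{t\ge1}\kappa_t^{-2}\le\frac{\eta_m^2}4 .
\]
If $r_t\le1$, applying \eqref{int} to a binomial variable gives $\psi(r_tZ_{t-1})\le r_t(1-r_t)Z_{t-1}$. If $r_t>1$, then $\psi(r_tZ_{t-1})\le(r_t-1)Z_{t-1}$. In both cases the $t$-th term of $\chi^2$ is at most $|1/\kappa_t-1/\kappa_{t-1}|$. The sequence $\kappa_t$ first decreases and then increases, so these terms sum to at most $2/\lambda_m$.

Finally, Stirling's bounds give
\begin{equation}\tag{A.3}\label{stirling}
\sqrt{2\pi D}\,e^{-D}D^m\le D!\,D^{m-D}\le e\sqrt D\,e^{-D}D^m .
\end{equation}
If $m\ge D/\log D$, then $\lambda_m\ge D!\,D^{m-D}\ge\sqrt{2\pi D}$, so $\Delta^*\le(2\lambda_m)^{-1/2}\le\frac12D^{-1/4}$. If $m\le D/\log D-1$, then $m\le D$ and $\lambda_m\le eD^{-1/2}$. The lower bound already proved gives $\Delta^*\ge1-\lambda_m$.

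(d) Put $\varepsilon_t=Z_t-\kappa_t$. The number $\kappa_{t^*}$ is a multiple of $1/D$ but not an integer, so $|\varepsilon_{t^*}|\ge1/D$. For $t>t^*$ we have $r_t\ge D$ and $|\varepsilon_t-r_t\varepsilon_{t-1}|\le1-1/D$. By induction, $\varepsilon_t$ has the sign of $\varepsilon_{t^*}$ and $|\varepsilon_t|\ge1/D$. Thus, for $T\ge t^*$,
\[
\E|L_T-1|=\E[\mathrm{sgn}(\varepsilon_{t^*})(L_T-1)]=\E|L_{t^*}-1|=2\psi(\kappa_{t^*})/\kappa_{t^*},
\]
by the martingale property and the equality case of \eqref{int}.
\end{proof}

The next lemma allows trees more general than those of Section 2.4, since Theorem 4 needs them.

\begin{lemma}
For $k\ge m$, let $C_k$ be a $k$-tree with root $k!-N_k$, where $N_k\ge0$. Suppose that all the differences \eqref{diff} are nonnegative. Then each $K_k$ is a $k$-tree, and steps 1 and 2 of Section 2.4 give, for $k\ge m$ and $|w|=t$,
\[
P(M>k)=\frac{N_k}{k!},\qquad P(M\le k,\ W_1\cdots W_t=w)=\frac{C_k(w)}{(k+t)!}.
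\]
\end{lemma}

\begin{proof}
Direct substitution shows that $w\mapsto(k+|w|)C_{k-1}(w)$ is a $k$-tree. Hence so is $K_k$. Its root is $G_k-N_k$, where $G_m=m!$ and $G_k=kN_{k-1}$ for $k>m$.

By induction, $I_k$ maps the orderings of $k$ observations with $M\ge k$ bijectively onto $\{0,\dots,G_k-1\}$. Indeed, step 1 removes the first $G_k-N_k$ values, and step 2 combines each of the other $N_k$ values with each of the $k+1$ values of $R_{k+1}$. This proves the first formula and shows that \eqref{law} applies to $K_k$. The sum $\sum_{i=m}^kK_i(w)/(i+t)!$ telescopes to give the second formula.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem 3}]
Put $\beta=1-1/D$ and $p_k=N_k/k!$. From $\eta_{k-1}=D(\eta_k+1/k!)$ and \eqref{Nk}, we have for $k\ge1$
\begin{equation}\tag{A.4}\label{eta}
\eta_k\le\eta_{k-1}/D,\qquad p_k\le3(\eta_k+1/k!)=3\eta_{k-1}/D .
\end{equation}
Rounding a multiple of $1/D$ up or down changes it by at most $\beta$. So each step in the balanced tree $C_k$ changes $C_k(w)/\kappa_{k,|w|}$ by at most $\beta$ divided by the new value of $\kappa$. Summing over the steps gives
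\begin{equation}\tag{A.5}\label{close}
\left|\frac{C_k(w)}{\kappa_{k,|w|}}-(1-p_k)\right|\le\beta\eta_k\quad\text{for all }w .
\end{equation}

We first prove that $K_k\ge0$, together with (b). If $C_{k-1}=0$, as when $k=m$, then $K_k=C_k$ is balanced. In that case $l_{t,j}=\lceil jn/D-J_{t-1}/K_k(w)\rceil$ is $\lfloor jn/D\rfloor$ or $\lceil jn/D\rceil$, as required.

Otherwise $1\le N_{k-1}<(k-1)!$. Then $k\ge3$ and $N_{k-1}=\lceil3(k-1)!\,\eta_{k-1}\rceil$, so $p_{k-1}\ge3\eta_{k-1}$. Fix $w$, and put $s=|w|$ and $n=k+s+1$. We claim that
\begin{equation}\tag{A.6}\label{room}
K_k(w)\ge\beta n .
\end{equation}
Since $\kappa_{k,s}=(k+s)\kappa_{k-1,s}$, \eqref{eta} and \eqref{close} give
\[
\frac{K_k(w)}{\kappa_{k,s}}\ge p_{k-1}-p_k-\beta(\eta_{k-1}+\eta_k)\ge\beta\Big(2-\frac1D\Big)\eta_{k-1}\ge\beta\eta_{k-1}.
\]
If $s\ge1$, we keep only the terms with indices $s$ and $s+1$ in $\eta_{k-1}$. This gives $\eta_{k-1}\kappa_{k,s}\ge k+s+D\ge n$, and \eqref{room} follows.

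If $s=0$, note that $k!\,\eta_k=\sum_{i\ge1}D^i/\{(k+1)\cdots(k+i)\}$ decreases in $k$. Hence $N_k\le N_{k-1}$, and $K_k(\emptyset)=kN_{k-1}-N_k\ge(k-1)N_{k-1}$. When $N_{k-1}\ge2$, this is at least $k+1$. When $N_{k-1}=1$, we have $3D/k\le3(k-1)!\,\eta_{k-1}\le1$. Then $k\ge3D$, and so $k-1\ge\beta(k+1)$. This proves \eqref{room}.

By \eqref{balanced} and \eqref{diff}, the partial sums of the children of $K_k(w)$ are
\[
b_j=\lceil jnC_k(w)/D\rceil-n\lceil j(n-1)C_{k-1}(w)/D\rceil .
\]
Without the two ceilings, the right side equals $jnK_k(w)/D$. Hence $|b_j-jnK_k(w)/D|\le\beta n$, and \eqref{room} gives $|b_j/K_k(w)-jn/D|\le1$. The rank in \eqref{estimate} differs from $b_j/K_k(w)$ by less than 1, which proves (b).

Lemma 2 now applies. Since $p_k\to0$ and $\eta_k\to0$, $M$ is almost surely finite. By \eqref{close}, for every word $w$ of length $t$,
\[
P(W_1\cdots W_t=w)=\lim_{k\to\infty}\frac{C_k(w)}{(k+t)!}=D^{-t}.
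\]
This proves (a).

For (c), we have $p_k\le3\sum_{i\ge0}D^i/(k+i)!\le3e^DD^{-k}$. Put $x=\max(m,D/\log D)$, so that $p_k\le3D^{x-k}$. Summing over $k\ge\lceil x\rceil+1$ gives $\E M\le\lceil x\rceil+1+3/(D-1)\le x+5$.

For (d), if $k\ge4D$ then $k!\,\eta_k\le\sum_{i\ge1}4^{-i}=1/3$, so $N_k=1$. The warm-up therefore continues past $m$ only if $I_m=m!-1$, that is, if $X_1<\dots<X_m$. After that $I_k=R_k$ and $K_k(\emptyset)=k-1$, so it continues only while each new observation is a strict maximum.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem 4}]
The recursion \eqref{ceil} is monotone in its starting value. In any $k$-tree, the largest child of $K(w)$ is at least $\lceil(k+|w|+1)K(w)/D\rceil$. Hence, along the path that always follows a largest child, the tree dominates the recursion started from $K(w)$.

(a) By the definition of $u_k$, the recursion started from $x_0=u_k+1$ has $x_T>\kappa_{k,T}$ for some $T\ge0$. Apply Lemma 1 to $1\{M\le k\}$, which is a function of $X_1,\dots,X_k$, and to $W_t1\{M\le k\}$ for $t\le T$, which are functions of $X_1,\dots,X_{k+t}$. Let $H(w)$ count the orderings of $k+|w|$ items on which the resulting rank functions indicate $M\le k$ and the labels $w$. Up to depth $T$, $H$ is a $k$-tree.

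Exactness gives $P(M\le k,\ W_1\cdots W_t=w)\le D^{-t}$ for every $F$. Passing to the limit, $H(w)\le\kappa_{k,|w|}$. If $H(\emptyset)>u_k$, following largest children would contradict this bound at depth $T$. So $H(\emptyset)\le u_k$, and
\[
\inf_FP(M\le k)\le H(\emptyset)/k!\le u_k/k! .
\]

(b) Let $u_{k,t}$ be the largest integer $x_t\ge0$ from which \eqref{ceil} satisfies $x_s\le\kappa_{k,s}$ for all $s\ge t$. Then
\[
u_{k,0}=u_k,\qquad u_{k,t}\le\kappa_{k,t},\qquad(k+t+1)u_{k,t}\le Du_{k,t+1}.
\]
Following largest children shows that a $k$-tree bounded by $\kappa_{k,|w|}$ at every $w$ is also bounded by $u_{k,|w|}$.

We construct, by induction on $k\ge m$, a $k$-tree $C_k$ with root $u_k$ and $C_k(w)\le u_{k,|w|}$. Start from $C_{m-1}=0$. The $k$-tree $C'(w)=(k+|w|)C_{k-1}(w)$ is bounded by $\kappa_{k,|w|}$, and hence by $u_{k,|w|}$. Set $C_k(\emptyset)=u_k\ge C'(\emptyset)$. Suppose that $C'(w)\le C_k(w)\le u_{k,t}$ at a word of length $t$, and put $n=k+t+1$. Then
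\[
\sum_jC'(wj)=nC'(w)\le nC_k(w)\le Du_{k,t+1}.
\]
So there are integers $C_k(wj)\in[C'(wj),u_{k,t+1}]$ with sum $nC_k(w)$, and we take the lexicographically first choice. This defines $C_k\ge C'$ at all words.

Lemma 2, with $N_k=k!-u_k$, now gives a scheme with $P(M>k)=p_k^*$. Part (a), applied to the scheme of Theorem 3, shows that $p_k^*\to0$. Thus $M$ is almost surely finite, and
\[
P(W_1\cdots W_t=w)=\lim_{k\to\infty}\frac{C_k(w)}{(k+t)!}\le D^{-t}.
\]
These $D^t$ probabilities sum to 1, so each equals $D^{-t}$.

(c) Started from $x_0=k!$, the recursion exceeds $\kappa_{k,t}$ at the first $t$ for which $\kappa_{k,t}$ is not an integer. Such a $t$ exists by Theorem 2(b), so $u_k\le k!-1$. For $k\ge4D$, part (a) and Theorem 3(d) give the reverse inequality. Started from $x_0\ge1$, the recursion never falls below 1, so $u_k=0$ if $\lambda_k<1$. By \eqref{stirling}, $\lambda_k\le eD^{-1/2}<1$ when $D\ge8$ and $k\le D/\log D-1$.
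\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barndorff-Nielsen, O. (1963). On the limit behaviour of extreme order statistics. \emph{Annals of Mathematical Statistics}, 34, 992--1002.

Bhattacharyya, S. and Ramdas, A. (2026). Optimal distribution-free sequential change detection with conformal martingales. arXiv:2609.27179.

Draper, T. L. and Saad, F. A. (2026). Efficient online random sampling via randomness recycling. \emph{Proceedings of the ACM-SIAM Symposium on Discrete Algorithms}, 2473--2511.

Elias, P. (1972). The efficient construction of an unbiased random sequence. \emph{Annals of Mathematical Statistics}, 43, 865--870.

Hawkins, D. M. (1987). Self-starting CUSUM charts for location and scale. \emph{The Statistician}, 36, 299--316.

Keane, M. S. and O'Brien, G. L. (1994). A Bernoulli factory. \emph{ACM Transactions on Modeling and Computer Simulation}, 4, 213--219.

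Knuth, D. E. and Yao, A. C. (1976). The complexity of nonuniform random number generation. In \emph{Algorithms and Complexity}, Academic Press, 357--428.

Kontorovich, A. (2025). On the tensorization of the variational distance. \emph{Electronic Communications in Probability}, 30.

Li, J. (2017). Nonparametric adaptive CUSUM chart for detecting arbitrary distributional changes. arXiv:1712.05072.

McDonald, D. (1990). A CUSUM procedure based on sequential ranks. \emph{Naval Research Logistics}, 37, 627--646.

Moran, S., Snir, M. and Manber, U. (1985). Applications of Ramsey's theorem to decision tree complexity. \emph{Journal of the ACM}, 32, 938--949.

Nacu, \c{S}. and Peres, Y. (2005). Fast simulation of new coins from old. \emph{Annals of Applied Probability}, 15, 93--115.

Qiu, P. (2014). \emph{Introduction to Statistical Process Control}. Chapman \& Hall/CRC.

Qiu, P. and Li, Z. (2011). On nonparametric statistical process control of univariate processes. \emph{Technometrics}, 53, 390--405.

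von Neumann, J. (1951). Various techniques used in connection with random digits. \emph{National Bureau of Standards Applied Mathematics Series}, 12, 36--38.

Vovk, V. (2002). On-line confidence machines are well-calibrated. \emph{Proceedings of the 43rd IEEE Symposium on Foundations of Computer Science}, 187--196.

Vovk, V., Gammerman, A. and Shafer, G. (2005). \emph{Algorithmic Learning in a Random World}. Springer.

\endgroup
\end{document}
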